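\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\OEc}[1]{[#1]_{\mathit{OE}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Weak density and relative treeings]
{Weak density of orbit equivalence classes and treeings relative to amenable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

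\begin{abstract}
We show that if a countable group $G$ has a Bernoulli shift that is treeable relative to an infinite amenable subgroup, then every ergodic treeable equivalence relation of the same cost is generated by a free action of $G$, and such actions are weakly dense. Consequently, Bowen's density theorem for free groups holds for every strongly treeable group that has a cyclic splitting with a torsion-free, freely decomposable vertex group. This covers all finitely generated elementarily free groups, including the one-ended ones. We also construct non-treeable groups for which the density theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much freedom remains in a probability-measure-preserving (p.m.p.) action once its orbits are prescribed. We begin with the known results.

Let $G$ be a countable group and $(X,\mu)$ a non-atomic standard probability space. Null sets are ignored throughout. We write $A(G,X,\mu)$ for the set of p.m.p.\ actions of $G$ on $X$, with the \textit{weak topology}: $\alpha_n\to\alpha$ if $\mu(g^{\alpha_n}B\sd g^\alpha B)\to0$ for all $g\in G$ and all Borel sets $B$ (see \cite{ke}). The class $\OEc\alpha$ consists of the actions whose orbit equivalence relation is isomorphic to that of $\alpha$.

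An equivalence relation is \textit{treeable} if its classes are the components of an acyclic Borel graph, called a \textit{treeing}. By Gaboriau \cite{ga1}, its cost is then half the average degree of any treeing. A group is \textit{treeable} if some free p.m.p.\ action has a treeable orbit relation, and \textit{strongly treeable} if all of them do. Treeings lift to product actions, so all treeable free actions of $G$ have the same cost, denoted by $\cost(G)$.

If $G$ is infinite and amenable, then the conjugates of any free action are already weakly dense \cite{bk}. Beyond the amenable case, Bowen proved the following:

\begin{theorem}[{\cite[Theorem 1.1]{bo}}]\label{bowen}
If $G$ is a countable free group, then $\OEc\alpha$ is weakly dense in $A(G,X,\mu)$ for every free action $\alpha$.
\end{theorem}

\begin{question}[{\cite[Question 1]{bo}}]\label{question}
For which groups is this true? Is it true for every strongly treeable group?
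\end{question}

Moriyama \cite{mo} proved it for free products of infinite abelian groups. Both proofs modify the action one free factor at a time, and so do not apply to one-ended groups.

A closely related theorem of Hjorth \cite{hj} says that every ergodic treeable relation of cost $n\in\{1,2,\dots,\infty\}$ is generated by a free action of the free group $F_n$; see \cite{mt,wr} for refinements. Conley, Gaboriau, Marks and Tucker-Drob \cite{cgmt} found the first one-ended non-amenable strongly treeable groups. They asked whether Hjorth's theorem holds for surface groups \cite[Question 4.5]{cgmt}.

We treat the two problems together. Call an infinite treeable group $G$ \textit{flexible} if, for every ergodic treeable p.m.p.\ relation $\cR$ with $\cost(\cR)=\cost(G)$, the free actions of $G$ whose orbit relation is isomorphic to $\cR$ are weakly dense in $A(G,X,\mu)$. In particular, such actions exist.

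By a \textit{Bernoulli shift with amenable stabilizers} we mean the action $(gy)(i)=y(ig)$ on $Y=[0,1]^I$ with product Lebesgue measure. Here $I$ is a countable right $G$-set whose stabilizers are amenable, and at least one stabilizer is trivial. Our main result is the following:

\begin{theorem}\label{main}
Let $C$ be an infinite amenable subgroup of a countable group $G$. Suppose that, for some Bernoulli shift with amenable stabilizers, the orbit relation of $G$ is the free product of the orbit relation of $C$ and a treeable relation. Then $G$ is flexible.
\end{theorem}

The hypothesis can be verified from a splitting of the group.

\begin{theorem}\label{split}
Let $G$ be a strongly treeable group with a finite index subgroup that satisfies one of the following:
\begin{enumerate}
\item[(a)] It is the free product of an infinite amenable group and a possibly trivial group.
\item[(b)] It is the fundamental group of a finite graph of groups with cyclic edge groups, in which some vertex group is torsion-free and is a non-trivial free product.
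\end{enumerate}
Then $G$ is flexible, and $\OEc\alpha$ is weakly dense in $A(G,X,\mu)$ for every free action $\alpha$, ergodic or not.
\end{theorem}

\begin{corollary}\label{examples}
These conclusions hold for finitely generated elementarily free groups, closed hyperbolic surface groups, lattices in $\mathit{PSL}(2,\mathbb R)$, infinite virtually free groups, and infinite groups that are free products of amenable groups. If two of these groups have the same cost, then every free ergodic action of one is orbit equivalent to a free action of the other.
\end{corollary}

In particular, \cite[Question 4.5]{cgmt} has a positive answer. One might now expect the conclusion of Theorem \ref{bowen} to characterize strong treeability. It does not. Recall that a residually finite group has \textit{property MD} if the actions that factor through finite quotients are weakly dense. Examples include the fundamental groups of closed hyperbolic $3$-manifolds (see \cite{bk}).

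\begin{theorem}\label{nontree}
Every finitely generated group with property MD embeds in a countable non-treeable group $G$ such that $\OEc\alpha$ is weakly dense in $A(G,X,\mu)$ for every free action $\alpha$.
\end{theorem}

We prove Theorem \ref{main} by successive approximation. It is easy to make $G$ act approximately along the classes of $\cR$. The difficulty is to correct such an approximate action. In Section 2, we show that after a few edges are deleted, its pieces embed in $G$. In Section 3, we use this to imitate a Bernoulli shift of $G$ along the pieces, and a treeing of that shift supplies the correction. Section 4 contains the proofs of the other results.

We borrow edge sliding from \cite{hj,mt}, random labelings from Ab\'ert--Weiss \cite{aw}, the dimension count from Gaboriau \cite{ga2}, and the notion of a fine graph from Bowditch \cite{bd}. We do not settle Question \ref{question} for all strongly treeable groups: the subgroup $C$ is needed to ensure that the limit action generates all of $\cR$.

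\section{A lemma of embedding}

The aim of this section is Lemma \ref{embed}. In Sections 2 and 3, $C$ is an infinite amenable subgroup of $G$. For a partial map $u$, we write $uB$ for $u(B\cap\dom u)$.

Let $\F$ be the free product of $C$ and the free group on letters $t_s$, $s\in G$. Let $\pi\colon\F\to G$ be the homomorphism that is the identity on $C$ and sends $t_s$ to $s$. A \textit{system} $\Phi$ on $X$ consists of a free p.m.p.\ action of $C$ and measure-preserving partial bijections $\phi_s$, $s\in G$. Substituting $\phi_s$ for $t_s$ in the reduced word of $w\in\F$ gives a partial bijection $w^\Phi$. Note that $(vw)^\Phi$ extends $v^\Phi w^\Phi$.

An \textit{edge} of $\Phi$ with \textit{label} $s$ is a pair $(x,s)$ with $x\in\dom\phi_s$. Sets of edges are measured by $\mu$ times counting measure, and $|\Phi|$ denotes the total measure. The \textit{quotient graph} has the $C$-orbits as vertices, and $(x,s)$ joins $Cx$ to $C\phi_sx$. We call $\Phi$ a \textit{relative treeing} of the relation it generates if this graph is a forest, without loops or multiple edges. Equivalently, $w^\Phi$ has no fixed points for $w\ne1$. The orbit relation of $C$ is generated by a free $\Z$-action \cite{ow}, so the relation generated by $\Phi$ is then treeable, of cost $1+|\Phi|$.

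A \textit{model} $(Z,T)$ is a free p.m.p.\ action of $G$ on $(Z,\nu)$ together with a relative treeing $T$ of its orbit relation, where $T$ consists of the action of $C$ and the restrictions of the elements $s\in G$ to sets $A_s\subset Z$. For $g\in G$ and $z\in Z$, there is a unique $w=w(g,z)\in\F$ with $\pi(w)=g$ and $z\in\dom w^T$. Every model satisfies $|T|=\cost(G)-1$.

Relative treeings $\Phi_n$ on $X$ \textit{converge} to $(Z,T)$ if there are measure-preserving maps $p_n\colon X\to Z$ such that $\dom\phi_{n,s}=p_n^{-1}A_s$ and
\begin{equation}\label{conv}
\mu\bigl(w^{\Phi_n}(p_n^{-1}B)\sd p_n^{-1}(w^TB)\bigr)\to0
\end{equation}
for all Borel sets $B\subset Z$ and all $w\in C\cup\{t_s\}_{s\in G}$. Taking inverses and products, we get \eqref{conv} for all $w\in\F$. In particular,
\begin{equation}\label{domains}
\mu\bigl(\dom w^{\Phi_n}\sd p_n^{-1}(\dom w^T)\bigr)\to0.
\end{equation}

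Finally, a relative treeing $\Psi$ is \textit{embedded} if $\dom w^\Psi$ is null for every $w\in\ker\pi\setminus\{1\}$. This means that $w^\Psi x\mapsto\pi(w)$ is injective on the class of $x$.

\begin{lemma}\label{embed}
Suppose that $\Phi_n$ converges to a model. Let $S\subset G$ be finite and let $\eps>0$. Then for all large $n$, one can delete a set of measure less than $\eps$ from the edges of $\Phi_n$ with labels in $S$ so that the remaining edges with labels in $S$ form an embedded relative treeing.
\end{lemma}

\begin{proof}
Let $(Z,T)$ be the model. No edge has a label in $C$, so we may assume $S\cap C=\emptyset$. Let $\Gamma$ be the graph with vertex set $C\backslash G$ and edge set $G\times S$, where $(g,s)$ goes from $Cg$ to $Csg$. For $z\in Z$, the set $T_z=\{(g,s)\in G\times G\mid gz\in A_s\}$ is a tree on the same vertices. For an edge $a$ of $\Gamma$, let $b_z(a)\in\ell^2(T_z)$ be the signed indicator of the $T_z$-path between its endpoints.

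Given a finite set $W\subset\F$, call the edge $(g,s)$ of $\Gamma$ \textit{short} at $z$ if $w(s,gz)\in W$, and \textit{long} otherwise. By enlarging $W$, we can make the probability that a given edge is long uniformly small. Let $N\geq1$ bound the total number of letters in the words of $W$. Then
\begin{equation}\label{short}
\begin{gathered}
\text{the path of a short edge has at most $N$ edges, and}\\
\text{each edge of $T_z$ lies on the paths of at most $N$ short edges.}
\end{gathered}
\end{equation}

\begin{claim}\label{fine}
Two vertices of $\Gamma$ are joined by only finitely many simple paths of a given length $j$.
\end{claim}

\begin{proof}
Suppose otherwise. By the $\Delta$-system lemma, there are infinitely many such paths whose edge sets pairwise intersect in one fixed set, which they all traverse with the same orientation. Removing this set leaves non-empty, pairwise edge-disjoint chains $\kappa_1,\kappa_2,\dots$ with at most $j$ edges each. They have the same boundary, which is non-zero because a simple path contains no cycle.

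Hence $b_z(\kappa_i)$ is non-zero and independent of $i$. Fix an edge $t$ in its support. Each $\kappa_i$ contains an edge whose path passes through $t$. By \eqref{short}, only finitely many $\kappa_i$ consist of short edges, for almost every $z$. But if $W$ is large, each $\kappa_i$ consists of short edges with probability at least $1/2$. This is a contradiction.
\end{proof}

For a function $f$ on the vertices of a graph, $df$ denotes its increment along the oriented edges.

\begin{claim}\label{dirichlet}
For every $\eta>0$, there exist $N\ge1$ and functions $f_{z,s}$ on $C\backslash G$, depending measurably on $z\in A_s$ for $s\in S$, such that $\|df_{z,s}\|_{\ell^2(G\times S)}\le N$ and
\[
\sum_{s\in S}\int_{A_s}\|df_{z,s}-\delta_{(1,s)}\|^2_{\ell^2(T_z)}\,d\nu(z)\le\eta.
\]
\end{claim}

\begin{proof}
Choose $W$ so that $\sum_{s\in S}\nu(\{z\mid(1,s)\text{ is long at }z\})\le\eta$. Let $P_z$ be the orthogonal projection of $\ell^2(T_z)$ onto the closed span of the vectors $b_z(a)$ with $a$ long. Rescale each $b_z(a)$ by a small positive constant depending only on the word of $a$. Then $\delta_a\mapsto b_z(a)$ becomes an equivariant field of bounded operators defined on $\ell^2$ of the long edges. The von Neumann dimension of its closed range is at most that of its domain, by polar decomposition and mass transport. Thus
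\[
\sum_{s\in G}\int_{A_s}\|P_z\delta_{(1,s)}\|^2\,d\nu(z)\le\eta.
\]
Since $T_z$ is a tree, there is a function $f_{z,s}$, vanishing at the vertex $C$, whose increment on $T_z$ is $\xi=(1-P_z)\delta_{(1,s)}$. For an edge $a$ of $\Gamma$, we have $df_{z,s}(a)=\langle\xi,b_z(a)\rangle$. This vanishes if $a$ is long. By \eqref{short} and the Cauchy--Schwarz inequality, $\|df_{z,s}\|_{\ell^2(G\times S)}\le N\|\xi\|\le N$.
\end{proof}

Fix $\eta$ and such functions. Consider the forest formed by the edges with labels in $S$ in the quotient graph of $\Phi_n$. Paths in it are understood to have no backtracking. For $x\in X$, the map $w^{\Phi_n}x\mapsto\pi(w)$ induces a morphism from the component of $Cx$ to $\Gamma$. We call it the \textit{developing map}. It is injective on the edges at each vertex, and changing $x$ only composes it with a right translation. We must make it injective on vertices.

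For an edge $e=(x,s)$, let $f_e$ be the pullback of $f_{p_n(x),s}$ by the developing map based at $x$. We say that $e$ \textit{obstructs} a path $(e_1,\dots,e_j)$ if the path starts at an endpoint of $e$ and
\[
|df_e(e_j)-1_{e_j=e}|>\frac1{4j^2}.
\]
A path is \textit{admissible} if none of its subpaths, taken in the same direction, is obstructed by any edge. A path is \textit{critical} if it is not admissible but all its proper subpaths are.

\begin{claim}\label{unique}
Two admissible paths from the same vertex coincide if their terminal vertices have the same image in $\Gamma$.
\end{claim}

\begin{proof}
Suppose that they differ, and remove their common initial segment. One of the remaining paths has a first edge $e$, and the other does not contain $e$. The increment of $f_e$ is $\pm1$ along the first path and $0$ along the second, in each case up to an error of at most $\sum_j1/(4j^2)<1/2$. So $f_e$ takes different values at the two terminal vertices. This is impossible, since $f_e$ factors through $\Gamma$.
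\end{proof}

Let $m_j(n)$ be the integral, over the edges $e$, of the number of critical paths of length $j$ obstructed by $e$.

\begin{claim}\label{count}
We have $m_j(n)\le66|S|N^2j^4$ for all $n$, and $\limsup_nm_j(n)\le32\eta j^4$.
\end{claim}

\begin{proof}
Fix $e=(x,s)$ and put $z=p_n(x)$. At most two obstructed paths end with $e$. For any other one, the last edge develops to an edge $a$ with $|df_{z,s}(a)|>1/(4j^2)$, and there are at most $16N^2j^4$ such edges. Choose $a$, the direction in which it is crossed, and the endpoint of $e$ at which the path starts. A critical path without its last edge is admissible, so it is determined by these data, by Claim \ref{unique}. The last edge is then determined as well. Thus $e$ obstructs at most $66N^2j^4$ critical paths of length $j$. This gives the first bound.

Let $\mathcal D(z,s)$ be the set of non-backtracking paths $(a_1,\dots,a_j)$ in $\Gamma$ that start at an endpoint of $(1,s)$, are simple before their last edge, and satisfy
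\[
|df_{z,s}(a_j)-1_{\{j=1,\ a_1=(1,s)\}}|>\frac1{4j^2}.
\]
The paths counted above develop to distinct members of $\mathcal D(z,s)$. This set is finite by Claim \ref{fine}.

A fixed path of $\Gamma$ of this kind lifts to the forest at $e$ precisely when $x$ lies in the domain of a fixed word. We can therefore apply \eqref{domains} path by path. The uniform bound above lets us discard the small set of $z$ for which $\mathcal D(z,s)$ is not contained in a large fixed finite set. We obtain
\[
\limsup_nm_j(n)\le\sum_{s\in S}\int_{A_s}|\{d\in\mathcal D(z,s)\mid d\subset T_z\}|\,d\nu(z).
\]
A path in the tree $T_z$ is determined by its initial vertex and its last edge. Hence the integrand is at most $2\cdot16j^4\|df_{z,s}-\delta_{(1,s)}\|^2_{\ell^2(T_z)}$. The second bound follows from Claim \ref{dirichlet}.
\end{proof}

By mass transport, the set of critical paths of length $j$, counted at their last edge, has measure at most $m_j(n)$. We now delete an edge from every critical path.

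Fix $0<r<1$. For each $k\ge0$, consider the critical paths of lengths $2^k\le j<2^{k+1}$. They form a set of finite measure. Take a finite partition of the edges so fine that, except for a set of these paths of measure $r2^{-k-1}$, the edges of each path lie in distinct atoms. Delete each atom independently with probability $r2^{-k/2}$. Then delete the last edge of each of these paths that has survived.

A non-exceptional path of length $j$ survives with probability $(1-r2^{-k/2})^j\le e^{-r\sqrt j}$. For each $k$, fix an outcome in which the deleted measure is at most its expectation. The total deleted measure is at most
\[
4r|S|+r+\sum_jm_j(n)e^{-r\sqrt j}.
\]
By Claim \ref{count} and dominated convergence, the upper limit of this quantity is at most $4r|S|+r+32\eta\sum_jj^4e^{-r\sqrt j}$. Choosing first $r$ and then $\eta$, we make it less than $\eps$.

Every remaining path is admissible. By Claim \ref{unique}, the developing map is injective on the vertices of each remaining component. Each $C$-orbit is mapped bijectively onto its coset, so the remaining system is embedded.
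\end{proof}

\section{Proof of the Main Theorem}

Let $Y=[0,1]^I$ be as in Theorem \ref{main}. The hypothesis says that there is a model $(Y,T_Y)$. We first recall the construction that shows subrelations of treeable relations to be treeable \cite{ga1,jkl}.

\begin{lemma}\label{kurosh}
Let $\Phi$ be a relative treeing of $\cS$, and let $\cS_1\subset\cS$ be a subrelation containing the orbit relation of $C$. Then $\cS_1$ has a relative treeing containing every edge of $\Phi$ that lies in $\cS_1$.
\end{lemma}

\begin{proof}
Add a treeing of the $C$-orbits to $\Phi$ to get a treeing of $\cS$, and fix a proper Borel coloring of its edges by natural numbers. Let $K$ be an $\cS_1$-class. From each other vertex of its $\cS$-class, select the edge of least color that leads closer to $K$. Contracting the selected edges gives a tree on $K$, which contains every original edge with both ends in $K$. This is a Borel treeing of $\cS_1$. Now remove the treeing of the $C$-orbits.
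\end{proof}

Next we show that an embedded system can imitate $Y$. For a system $\Psi$ on $X$ and $w\in\F$, put $\widetilde w(y,x)=(\pi(w)y,w^\Psi x)$.

\begin{lemma}\label{imitate}
If $\Psi$ is an embedded relative treeing, then there are measure-preserving maps $p_m\colon X\to Y\times X$ such that
\[
\mu\bigl(w^\Psi(p_m^{-1}B)\sd p_m^{-1}(\widetilde wB)\bigr)\to0
\]
for all $w\in\F$ and all Borel sets $B\subset Y\times X$.
\end{lemma}

\begin{proof}
Define an equivalence relation on $X\times I$ by $(w^\Psi x,i)\sim(x,i\pi(w))$. Its restriction to $X\times\{i\}$ carries a cocycle into the stabilizer $A$ of $i$, and this cocycle is injective on classes. The associated skew product relation on $A\times X$ meets each slice $\{a\}\times X$ at most once per class, so its quotient is standard. The restriction of $\sim$ is then a restriction of the orbit relation of $A$ on this quotient. Since $A$ is amenable, it follows that $\sim$ is hyperfinite \cite{cfw}. Also, $(x,i)\not\sim(x,i')$ for $i\ne i'$.

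It suffices to treat finitely many words $w$ and finitely many sets $B$, each depending on $x$ and on finitely many coordinates of $y$. Let $J\subset I$ be a finite set containing the coordinates on which the sets $B$ and $\widetilde wB$ depend. Let $\theta$ be a Borel selector for a finite subrelation of $\sim$, so large that $\theta(w^\Psi x,i)=\theta(x,i\pi(w))$ for our words $w$, all $i\in J$, and most $x\in\dom w^\Psi$.

Take a countable partition of $X\times I$ so fine that, for most pairs $(x,x')$, the $2|J|$ points $\theta(x,i)$ and $\theta(x',i)$, $i\in J$, lie in distinct atoms. Give the atoms independent uniform labels in $[0,1]$. Put $q(x)=(y_x,x)$, where $y_x(i)$ is the label of the atom containing $\theta(x,i)$.

By the choice of $\theta$, the sets $w^\Psi(q^{-1}B)$ and $q^{-1}(\widetilde wB)$ are close in measure. Let $Q$ be an atom of the algebra generated by the sets $B$ and $\widetilde wB$. By the choice of the partition, $\mu(q^{-1}Q)$ has mean close to the measure of $Q$ and has small variance. Fix labels for which all these measures are close to the correct values. We can then choose a measure-preserving map $p$ with $p^{-1}Q$ close to $q^{-1}Q$ for every $Q$. All errors can be made arbitrarily small.
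\end{proof}

We now fix an ergodic treeable relation $\cR$ on $X$ with $\cost(\cR)=\cost(G)$. By a theorem of Tucker-Drob (see \cite{ts}), every ergodic locally countable p.m.p.\ graph has an ergodic hyperfinite subgraph. Apply this to a treeing of $\cR$, and let $\cH$ be the relation generated by the subgraph. By the theorems of Dye and Ornstein--Weiss \cite{ow}, $\cH$ is generated by a free action of $C$. We keep this action fixed. The remaining edges of the treeing form a measure space $E$ of total measure $\cost(G)-1$, and they define a forest on the $\cH$-classes.

A \textit{marking} is a relative treeing of $\cR$ whose quotient graph is this same forest. Thus a marking is obtained by sliding the endpoints of the edges in $E$ within their $\cH$-classes, and then orienting and labeling the edges. The edges of a marking correspond to $E$ in a measure-preserving way.

A sequence of markings is \textit{good} if it converges to a model and has the following property. For every $E_0\subset E$ of finite measure and every $\eps>0$, there is a finite set $S\subset G$ such that, in each marking of the sequence, the edges of $E_0$ with labels outside $S$ have measure less than $\eps$.

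\begin{lemma}\label{slide}
Let $(Z,T)$ be a model, and let $p_m\colon X\to Z$ be measure-preserving maps that satisfy \eqref{conv} for $w\in C$. Let $\Phi$ be a marking and $S\subset G$ a finite set. Suppose that for $s\in S$ we have sets $B_s\subset A_s$ and $D_{m,s}\subset\dom\phi_s$ such that $\mu(D_{m,s}\sd p_m^{-1}B_s)\to0$ and
\[
\mu\bigl(\phi_s(D_{m,s}\cap p_m^{-1}B)\sd p_m^{-1}(s(B_s\cap B))\bigr)\to0
\]
for all Borel sets $B$. Then there is a good sequence $\Phi_m$ converging to $(Z,T)$ such that, for $s\in S$, we have $\phi_{m,s}=\phi_s$ on $D_{m,s}$ outside a set of measure tending to $0$.
\end{lemma}

\begin{proof}
Let $\mathcal P_m$ be an increasing, generating sequence of finite partitions of $Z$. For $x\in D_{m,s}$, keep the edge $(x,s)$ if there is $P\in\mathcal P_m$ with $p_m(x)\in P\cap A_s$ and $p_m(\phi_sx)\in s(P\cap A_s)$. If $\mathcal P_m$ grows slowly enough, the measure of the points of $D_{m,s}$ whose edge is not kept tends to $0$.

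For $s\in G$ and $P\in\mathcal P_m$, the sets $p_m^{-1}(P\cap A_s)$ and $p_m^{-1}(s(P\cap A_s))$ have equal measure. This remains true after we remove the sources and the targets, respectively, of the kept edges with label $s$. Take unused edges of $E$ with this total measure. Since $\cH$ is ergodic, we can slide their endpoints so that they form a bijection between the two remaining sets. Give them the label $s$.

Do this for $s=s_1,s_2,\dots$, in a fixed enumeration of $G$. Identify $E$ with an interval starting at $0$, and always take the leftmost unused edges. Since $|T|$ is the measure of $E$, we obtain a marking $\Phi_m$. Condition \eqref{conv} holds for $t_s$ because it holds exactly when $B$ is a union of atoms of $\mathcal P_m$.

Put $a_k=\sum_{i\le k}\nu(A_{s_i})$. If $|T|<\infty$, the edges with labels outside $\{s_1,\dots,s_k\}$ have measure $|T|-a_k$. If $|T|=\infty$, all edges in $[0,a_k-|S|]$ have labels in $S\cup\{s_1,\dots,s_k\}$. Hence the sequence is good.
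\end{proof}

The next proposition is the correction step.

\begin{proposition}\label{improve}
Let $\Phi_n$ be a good sequence, let $S\subset G$ be finite, and let $\eps>0$. Then for all large $n$, there is a good sequence $\Phi'_m$ such that each $\Phi'_m$ contains the edges of $\Phi_n$ with labels in $S$, except for a set of measure less than $\eps$.
\end{proposition}

\begin{proof}
Let $g\in G$. In the limit model, the domains of the words $w\in\pi^{-1}(g)$ form a partition, and so do their ranges. By \eqref{domains} and a diagonal argument, there are $\gamma_n(g)\in\Aut(X,\mu)$ such that
\begin{equation}\label{gamma}
\mu(\{x\in\dom w^{\Phi_n}\mid w^{\Phi_n}x\ne\gamma_n(\pi(w))x\})\to0\qquad(w\in\F).
\end{equation}
For $g\in C$, we take $\gamma_n(g)$ to be the fixed action of $g$. Since $(vw)^{\Phi_n}$ extends $v^{\Phi_n}w^{\Phi_n}$, the maps $\gamma_n(g)\gamma_n(h)$ and $\gamma_n(gh)$ agree on a set of measure tending to $1$.

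Let $\rho_n\colon\F\to\Aut(X,\mu)$ be the homomorphism that extends the action of $C$ and sends $t_s$ to $\gamma_n(s)$. Let $w(g,y)$ denote the words of the model $(Y,T_Y)$. They satisfy $w(gh,y)=w(g,hy)w(h,y)$. Hence
\[
g(y,x)=\bigl(gy,\rho_n(w(g,y))x\bigr)
\]
defines a free p.m.p.\ action of $G$ on $Z_n=Y\times X$, in which $C$ acts diagonally. The treeing $T_Y$ lifts to a relative treeing $\widetilde T$ of this action. For each $g$, the second coordinate of $g(y,x)$ equals $\gamma_n(g)x$ with probability tending to $1$.

Let $\Theta$ be the system on $Z_n$ obtained by restricting each $s\in G$ to
\[
\{(y,x)\mid x\in\dom\phi_{n,s}\text{ and }s(y,x)=(sy,\phi_{n,s}x)\}.
\]
The map $w^\Theta$ acts on the second coordinate as $w^{\Phi_n}$. Therefore $\Theta$ is a relative treeing of a subrelation $\cS$ of the orbit relation.

\begin{claim}\label{basis}
There are models $(Z_n,T'_n)$ with the following property. For each $s$, the edges with label $s$ common to $T'_n$ and $\Theta$ fill $Y\times\dom\phi_{n,s}$ up to a set of measure tending to $0$.
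\end{claim}

\begin{proof}
By \eqref{gamma}, for each fixed $w$, the set $\dom w^\Theta$ fills $Y\times\dom w^{\Phi_n}$ up to a set of measure tending to $0$. Finitely many words in $\pi^{-1}(g)$ have domains covering most of $X$ for large $n$. Hence, for each $g$, we have $(z,gz)\in\cS$ with probability tending to $1$.

Let $T_1$ consist of the edges of $\widetilde T$ that lie in $\cS$, and let $\cS_1\subset\cS$ be the relation generated by $C$ and $T_1$. For each label, $T_1$ omits edges of $\widetilde T$ of measure tending to $0$. The distribution of $w(g,y)$ does not depend on $n$. So we also have $(z,gz)\in\cS_1$ with probability tending to $1$.

By Lemma \ref{kurosh}, $\cS_1$ has a relative treeing that contains all edges of $\Theta$ lying in $\cS_1$. Substitute it for $T_1$ in $\widetilde T$. The result is the required relative treeing $T'_n$.
\end{proof}

Let $\Psi$ be the embedded system obtained from $\Phi_n$ by Lemma \ref{embed}, with $\eps/2$ in place of $\eps$. For $s\in S$, let $B_s$ be the set of $z\in Y\times\dom\psi_s$ such that $(z,s)$ is an edge of both $T'_n$ and $\Theta$. By Claim \ref{basis}, for all large $n$, the sets $(Y\times\dom\phi_{n,s})\setminus B_s$ with $s\in S$ have total measure less than $\eps$.

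Fix such an $n$, and let $p_m\colon X\to Z_n$ be given by Lemma \ref{imitate}. The action of $c\in C$ on $Z_n$ is $\widetilde c$, and the action of $s$ on $B_s$ is $\widetilde{t_s}$. Hence Lemma \ref{slide} applies to the model $(Z_n,T'_n)$, the marking $\Phi_n$, and the sets $D_{m,s}=p_m^{-1}B_s\cap\dom\psi_s$. Discarding finitely many terms of the resulting sequence completes the proof.
\end{proof}

We will use the following description of weak closure. An action $\beta$ lies in the closure of a conjugation-invariant set of actions if, for any finitely many elements $g$ and Borel sets $B$, there are an action $\gamma$ in the set and a measure-preserving map $p$ for which all the numbers
\begin{equation}\label{closure}
\mu\bigl(g^\gamma(p^{-1}B)\sd p^{-1}(g^\beta B)\bigr)
\end{equation}
are as small as we wish. Indeed, $p$ can be replaced by an isomorphism with the same preimages of the finitely many sets involved. In particular, the closure contains the factors of its members.

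\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta\in A(G,X,\mu)$ and $\eps>0$. Fix a finite set $F_0\subset G$ and finitely many Borel sets to be tested in \eqref{closure}. Choose finite sets $F_k\uparrow G$, finite sets $U_k\uparrow\ker\pi\setminus\{1\}$, and sets $E_k\uparrow E$ of finite measure. Put $\eps_k=2^{-k}\eps$.

The product of $Y$ and $\beta$, with the lift of $T_Y$, is a model. The conjugates of our free action of $C$ are weakly dense, so there are maps $p_m$ into this model that satisfy \eqref{conv} for $w\in C$. Lemma \ref{slide} with $S=\emptyset$ gives a good sequence converging to it.

Suppose that at stage $k\ge0$ we have a good sequence with limit $(Z,T)$. We make the following choices in order.
\begin{itemize}
\item Choose a finite set $W_k\subset\F$ such that, for $g\in F_k$, we have $w(g,z)\in W_k$ with probability greater than $1-\eps_k$.
\item Choose a finite set $S_k$ containing the earlier sets $S_j$ and the labels occurring in $W_k$. Take it so large that, in every term of the sequence, the edges of $E_k$ with labels outside $S_k$ have measure less than $\eps_k$.
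\item Choose $0<\delta_k<\eps_k/\ell_k$, where $\ell_k\ge1$ bounds the total number of letters in $W_0,\dots,W_k$.
\end{itemize}
By \eqref{domains}, any sufficiently late term $\Phi^k$ of the sequence satisfies:
\begin{enumerate}
\item For $g\in F_k$, the domains of $w^{\Phi^k}$ with $w\in W_k\cap\pi^{-1}(g)$ cover a set of measure greater than $1-\eps_k$.
\item For $v\in U_k$, we have $\mu(\dom v^{\Phi^k})<\eps_k$.
\end{enumerate}
We take $\Phi^k$ late enough that Proposition \ref{improve} also applies to it with $S_k$ and $\delta_k$. The proposition gives the sequence for stage $k+1$. When $k=0$, we further require that the errors in \eqref{conv}, summed over $w\in W_0$ and the lifts of the test sets, be less than $\eps$.

Let $\Phi^\infty$ consist of the labeled edges, with their endpoints, that belong to $\Phi^k$ for all large $k$. It contains the edges of $\Phi^k$ with labels in $S_k$, up to measure $\sum_{j\ge k}\delta_j\le2\eps_k/\ell_k$. So it represents all of $E_k$ up to measure $3\eps_k$. Hence $\Phi^\infty$ is a marking, and in particular it generates $\cR$.

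The same estimate shows that $w^{\Phi^\infty}$ extends $w^{\Phi^k}$ for all $w\in W_k$, outside a set of measure $2\eps_k$. By (1), for each $g$, the domains of $w^{\Phi^\infty}$ with $\pi(w)=g$ cover $X$. Moreover, $\dom v^{\Phi^\infty}\subset\liminf_k\dom v^{\Phi^k}$, so $\Phi^\infty$ is embedded by (2).

Therefore, for each $g$ and $x$, there is exactly one $w\in\pi^{-1}(g)$ with $x\in\dom w^{\Phi^\infty}$. Setting $g^\gamma x=w^{\Phi^\infty}x$ defines a free p.m.p.\ action $\gamma$ whose orbit relation is $\cR$. For $g\in F_0$, the map $g^\gamma$ is given by the maps $w^{\Phi^0}$ with $w\in W_0$, outside a set of measure $3\eps$. By the choice made at stage $0$, the numbers \eqref{closure} are bounded by an absolute constant times $\eps$.
\end{proof}

\section{Groups with dense orbit equivalence classes}

We first produce the subgroup $C$ from a splitting. Cyclic measure free factors were studied in \cite{al,cgmt}, and labels on cosets were used to remove edges in \cite{pw}.

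\begin{lemma}\label{cyclic}
A strongly treeable group $G$ that satisfies condition {\rm(b)} of Theorem \ref{split} satisfies the hypothesis of Theorem \ref{main}, with $C$ infinite cyclic.
\end{lemma}

\begin{proof}
Let $V=V_1\ast V_2$ be the given vertex group. An element of $V$ that is not conjugate into $V_1$ or $V_2$ has an axis in the Bass--Serre tree. Since $V$ is torsion-free and edge stabilizers are trivial, the stabilizer of such an axis is infinite cyclic, and distinct axes have bounded intersection. There are infinitely many conjugacy classes of these stabilizers. Choose such stabilizers $\langle w_0\rangle,\dots,\langle w_k\rangle$, pairwise non-conjugate in $V$, so that every edge group at $V$ is conjugate into $V_1$, $V_2$, or some $\langle w_i\rangle$ with $i\ge1$. Put $C=\langle w_0\rangle$.

We build a $2$-complex with fundamental group $G$. Join presentation complexes of $V_1$ and $V_2$ by an edge $t$. For each $i$, attach an annulus along a loop that represents the conjugacy class of $w_i$ and crosses $t$ as few times as possible. The annulus consists of one square, one transverse edge called a \textit{rung}, and one outer loop. Attach the rest of the graph of spaces to the complexes of $V_1$ and $V_2$ and to the outer loops with $i\ge1$.

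Let $K$ be the universal cover. We call the lifts of the annuli \textit{strips}. Each strip runs through a bi-infinite sequence of distinct lifts of $t$. Each lift of $t$ lies in a bounded number of strips, and two strips share only finitely many lifts of $t$. Equivariantly orient the strips and distinguish one lift of $t$ in each of their squares.

Let $I$ be the disjoint union of $G$ and the set of strips. Its stabilizers are cyclic. For $y\in Y=[0,1]^I$, give the strip $\sigma$ the \textit{level} $\lfloor1/y(\sigma)\rfloor$. Call a square of $\sigma$ \textit{marked} if every other strip through its distinguished edge has larger level than $\sigma$. In each direction along $\sigma$, there are infinitely many squares for which the sets of these other strips are pairwise disjoint. By independence, almost surely every strip has infinitely many marked squares in both directions.

Pair each marked square with its distinguished edge, and each unmarked square with its left rung. Distinct squares are paired with distinct edges. Let $K_y$ be the subcomplex obtained by deleting all squares of the strips together with the edges paired with them.

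Suppose that the boundary of a square $Q$ contains the edge paired with another square $Q'$. Then either $Q'$ lies in a strip of smaller level, or $Q'$ is unmarked and is the right neighbor of $Q$. There is thus no infinite chain of such dependencies, and each square depends directly on finitely many others. Hence $K$ is obtained from $K_y$ by a sequence of elementary expansions. It follows that $K_y$ is connected and simply connected.

The lifts of the outer loop with $i=0$ lie in no $2$-cell of $K_y$, so each of them separates $K_y$. Identify their vertices with $G$, so that they join $g$ to $w_0g$. Declare $gy$ and $hy$ to be $\cS$-equivalent if $g$ and $h$ are joined in $K_y$ without using these edges. By the separation property, the orbit relation of $G$ on $Y$ is the free product of $\cS$ and the orbit relation of $C$. Finally, $\cS$ is treeable because it is a subrelation of a treeable relation.
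\end{proof}

\begin{lemma}\label{permanence}
A group with a flexible subgroup of finite index is flexible. If $G$ is flexible and strongly treeable, then $\OEc\alpha$ is weakly dense for every free action $\alpha$.
\end{lemma}

\begin{proof}
Let $G_0\le G$ be flexible, of index $N$. Inducing a treeable action shows that $G$ is treeable, and $\cost(G_0)-1=N(\cost(G)-1)$ by \cite{ga1}. Let $\cR$ be ergodic and treeable with $\cost(\cR)=\cost(G)$, and let $\mu(A)=1/N$. With the normalized measure, $\cR|A$ is ergodic and treeable, of cost $\cost(G_0)$.

Given an action $\beta$ of $G$, take free actions of $G_0$ with orbit relation isomorphic to $\cR|A$ that converge to $\beta|G_0$. The induced actions of $G$ are free and have orbit relation isomorphic to $\cR$. They converge to the action induced from $\beta|G_0$, which has $\beta$ as a factor. This proves the first assertion.

For the second, write the ergodic decomposition of $\alpha$ as a measurable family $(\alpha_\omega)_{\omega\in\Omega}$ of free ergodic actions on $[0,1]$. Each is treeable, of cost $\cost(G)$. Fix $\beta$, finitely many test elements and test sets, and $\eps>0$. For each $\omega$, there are an action $\gamma_\omega$ with the same orbits as $\alpha_\omega$ and an isomorphism $p_\omega\colon[0,1]\to X$ for which the numbers \eqref{closure} are less than $\eps$. These conditions are Borel. By the Jankov--von Neumann theorem, the choices can be made measurably. They assemble to an action with the same orbits as $\alpha$ and a measure-preserving map satisfying the same inequalities.
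\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
A finite index subgroup of $G$ is strongly treeable, as one sees by inducing its actions. In case (a), it satisfies the hypothesis of Theorem \ref{main} with $C$ the amenable factor. In case (b), it does so by Lemma \ref{cyclic}. Now apply Theorem \ref{main} and Lemma \ref{permanence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
All these groups are strongly treeable \cite{ga1,cgmt}. Cutting an orientable closed hyperbolic surface along an essential simple closed curve gives condition (b). This covers surface groups and cocompact lattices. The other lattices are virtually free, and infinite virtually free groups fall under (a).

A finitely generated elementarily free group is torsion-free and is the fundamental group of a hyperbolic tower, by work of Sela and Kharlampovich--Myasnikov; see \cite{gls,cgmt}. If the tower has a floor above its base, its top floor gives a cyclic splitting with a non-abelian free vertex group. Otherwise the group is a free product of free groups and surface groups. In both cases (b) holds.

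A free product of amenable groups satisfies (a) if some factor is infinite. If all factors are finite, choose two non-trivial factors $A_1$ and $A_2$. By the Kurosh theorem, the kernel of the projection to $A_1\times A_2$ has $\Z$ as a free factor. The last assertion of the corollary follows from flexibility and strong treeability.
\end{proof}

For virtually free groups such as $\mathit{PSL}(2,\Z)$, Lemma \ref{permanence} and the theorems of Hjorth and Bowen would have been enough. We end with the non-treeable examples, which use induced actions in a different way.

\begin{proof}[Proof of Theorem \ref{nontree}]
Let $\Lambda_0$ be finitely generated with property MD. Let $\Lambda$ be the free product of countably infinitely many copies of $\Z$ and of each non-trivial finite index subgroup of $\Lambda_0$. Let $L$ be the direct sum of countably infinitely many copies of each finite cyclic group. Put $G=\Lambda\times L$. This group is non-amenable and has cost $1$, so it is not treeable \cite{ga1}.

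Let $\beta$ be an action of $G$ and let $F\subset G$ be finite. Then $F\subset\Lambda'\times K$, where $\Lambda'$ is the free product of finitely many of the given factors, and $L=K\times L'$ with $K$ finite and $L'\cong L$. Property MD passes to subgroups, finite free products and finite index overgroups \cite{bk}. Hence $\beta|(\Lambda'\times K)$ can be approximated by the product of a trivial action and an action on a finite set $V$ with uniform measure. Replacing $V$ by $V\times K$, we may assume that $K$ acts freely on $V$.

Let one further factor $\Z$ of $\Lambda$ act on $V$, commuting with $K$ and permuting the $K$-orbits transitively. Let $L'$ and all remaining factors act trivially. This makes $V$ a transitive $G$-set. It suffices to show that every free action $\alpha$ of $G$ is orbit equivalent to an action with $V$ as a factor. Indeed, once we have this for every $V$ constructed in this way, we can absorb any finite rational approximation of the trivial action into $V$ before extending the action to $G$.

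A point stabilizer $G_0$ is isomorphic to $\Lambda_1\times L'$, where $\Lambda_1$ is the stabilizer in $\Lambda$ of a $K$-orbit. By the Kurosh theorem, $\Lambda_1$ is a free product of copies of $\Z$ and of finite index subgroups of $\Lambda_0$. Each isomorphism type occurs infinitely often, because all but finitely many factors of $\Lambda$ act trivially on $V$. Thus $\Lambda_1\cong\Lambda$ and $G_0\cong G$.

Choose one of the cyclic summands $D$ of $L$ with $|D|=|V|$. Then $G/D\cong G\cong G_0$, so $\alpha$ gives a free action of $G_0$ on $X/D$. The induced action of $G$ on $V\times X/D$ has $V$ as a factor. Its orbit relation is the product of the complete relation on $|V|$ points and the orbit relation on $X/D$. The orbit relation of $\alpha$ has the same description, so the two actions are orbit equivalent.
\end{proof}

\end{document}
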